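# How many abelian varieties can share their division fields?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lombardo showed that in each dimension $g\ge4$ two simple, non-isogenous abelian varieties can have the same division fields. We show that at most $2^{g-1}/g$ can, and that for almost all $g$ as many as $2^{(1-o(1))g}$ do. We also construct such families without complex multiplication, of exactly optimal size in infinitely many cases. Finally, we prove that there are no examples with endomorphism ring $\mathbb Z$. All results are unconditional.

## 1. Introduction

Simplicity, isogenies and endomorphisms are always understood over an algebraic closure. A **family** is a set $A_1,\dots,A_N$ of simple, pairwise non-isogenous abelian varieties over a number field $K$ such that
$$K(A_1[d])=\dots=K(A_N[d])\qquad\text{for all }d\ge1 .$$
Let $M(g)$ be the supremum of the sizes of families whose members have dimension $g$. Let $M_{\rm re}(e)$ be the supremum over families in which the centre of each $\operatorname{End}^0(A_i)$ is a totally real field of degree $e$.

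### Previous results

Kowalski [K1] asked what can be said about abelian varieties with the same division fields. The strongest answers known to me are due to Lombardo [Lo].

- His main theorem gives $M(g)\ge2$ for $g\ge4$, with infinitely many pairs, all with complex multiplication (CM). Varying the multiplier $h$ in his construction gives fewer than $g$ members. He also proves $M(g)=1$ for $g\le3$.
- He excludes pairs of Albert types I–III of odd relative dimension [Lo, Theorem 1.3]. He suggests that most pairs are connected with a CM field in the endomorphism algebra.
- For $\operatorname{End}=\mathbb Z$ he constructs near misses and leaves the existence of examples open [Lo, §6]. Kowalski [K2] had excluded such examples when $g$ is $2$, $6$ or odd, under an ordinarity hypothesis.

Later, Achter, Duan and Wang [ADW] studied the weaker condition that one variety has infinite torsion over the torsion field of another. They characterised it, up to finite extension, under the Mumford–Tate conjecture. I know of no earlier upper bound for $M(g)$ with $g\ge4$, and no earlier example of a simple pair without CM.

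### New results

**Theorem 1.**

(a) *For every $g$ we have $M(g)\le 2^{g-1}/g$. This bound holds for any family with at least one member of dimension $g$.*

(b) *For every $\varepsilon>0$ we have $M(g)\ge2^{(1-\varepsilon)g}$ for all $g$ outside a set of natural density zero.*

(c) *The exceptional set is necessary: $M(g)\le2^{(g-1)/2}$ if $g$ is an odd prime.*

(d) *There is $c>0$ such that $M(g)\ge g^{c\log g}$ for all large $g$. For even $g$ we have $M(g)\ge 2^{g/4}/(2g)-1/2$.*

*In each dimension, the lower bounds are realised by CM families with infinitely many different CM fields.*

Thus $\log_2M(g)\sim g$ along a set of density one. Part (a) recovers $M(g)=1$ for $g\le3$ without computer calculation, and with Lombardo's examples it gives $M(4)=2$.

**Theorem 2.** *Let $e\ge2$, and let $u(e)$ be the number of units of $\mathbb F_2[x]/(x^e-1)$. Then*
$$\frac{2^e}{e\log e}\ll\frac{u(e)}e\le M_{\rm re}(e)\le\frac{2^{e-1}}e .$$
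*In particular $M_{\rm re}(e)\ge2$ if and only if $e\ge4$, and $M_{\rm re}(e)=2^{e-1}/e$ when $e$ is a power of $2$. For odd $e$, the lower bound is realised in dimension $e2^{e-1}$ by varieties whose endomorphism algebra is a totally real field.*

So there are arbitrarily large families whose endomorphism algebras contain no CM field.

**Theorem 3.** *Let $A,B$ be abelian varieties over a number field $K$. Suppose that $A$ is simple and $\operatorname{End}^0(A)$ has centre $\mathbb Q$, as happens when $\operatorname{End}(A)=\mathbb Z$. If $K(B[p])\subseteq K(A[p])$ for all but finitely many primes $p$, then $B$ is isogenous to a power of $A$.*

This settles the case left open in [Lo, §6]. As in Lombardo's main theorem, the base field in our constructions is not prescribed. The true growth of $M(g)$ along the primes is not determined here.

## 2. Upper bounds

Let $A/K$ be an abelian variety and fix a prime $\ell$. Put $V=V_A=T_\ell A\otimes\overline{\mathbb Q}_\ell$, and let $G\subset\mathrm{GL}(V)$ be the Zariski closure of the Galois image. Our hypotheses on division fields survive extension of $K$, so we assume that $G$ is connected and that all endomorphisms are defined over $K$. We use four known facts.

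1. $G$ is reductive and $\operatorname{End}_G(V)=\operatorname{End}(A)\otimes\overline{\mathbb Q}_\ell$ [Fa].
2. $G$ contains the scalars [Bo].
3. Call a cocharacter *small* if its weights on $V$ lie in $\{0,1\}$. Then $G$ is generated by the images of small cocharacters [Pi, Theorem 5.10].
4. At some place of good reduction, a Frobenius element generates a Zariski dense subgroup of a maximal torus $T\subset G$ (Serre; see [LP]).

Write $X=X^*(T)$, and let $Z$ be the centre of $G$.

**Lemma 2.1.** *Let $B$ be a direct factor of $A$ with $K(B[p])=K(A[p])$ for all but finitely many primes $p$. Then the weights of $V_B$ generate $X$, and $G$ acts faithfully on $V_B$.*

*Proof.* The first step is a variant of [K1, Theorem 3.4]. Let $\Phi_B\subseteq\Phi_A$ be the multiplicative groups generated by the eigenvalues on $B$ and $A$ of the Frobenius element in (4). They lie in a number field $L$.

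Frobenius is annihilated by a squarefree integer polynomial. So for all but finitely many primes $\mathfrak p$ of $L$, with residue characteristic $p$, it acts semisimply on $A[p]$. Its order on $A[p]$ is then the order of the image of $\Phi_A$ in the cyclic group $(\mathcal O_L/\mathfrak p)^\times$. The same holds for $B$.

By hypothesis, $\Phi_A$ and $\Phi_B$ therefore have the same image for almost all $\mathfrak p$. Schinzel's theorem [Sc, Theorem 2] says that an element of $L^\times$ lying in a finitely generated subgroup modulo almost all primes lies in that subgroup. Hence $\Phi_A=\Phi_B$.

Evaluation at Frobenius identifies $X$ with $\Phi_A$, so the weights of $V_B$ generate $X$. The kernel of $G$ on $V_B$ is thus a normal subgroup meeting $T$ trivially. Such a subgroup is trivial. ∎

**Lemma 2.2.**

(i) *The small cocharacters of $T$ span $X_*(T)_{\mathbb Q}$.*

(ii) *A subspace of $X_{\mathbb Q}$ of dimension $d$ contains at most $2^{d-1}$ weights of $V$.*

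(iii) *Irreducible constituents of $V$ with the same central character are isomorphic.*

The count in (ii) follows Ribet [Ri] and Orr [Or]. The proof of (iii) uses the standard theory of minuscule weights.

*Proof.* (i) The span is stable under the Weyl group. By (3), it surjects onto $X_*(G/G^{\rm der})_{\mathbb Q}$ and has nonzero projection to each simple factor. The simple factors give pairwise non-isomorphic, nontrivial, irreducible representations of the Weyl group. So the span is everything.

(ii) Suppose the subspace contains a weight. By (i), its dual has a basis consisting of the scalar cocharacter and $d-1$ small cocharacters. A weight takes the value $1$ on the first and $0$ or $1$ on the others.

(iii) For every weight $\lambda$ and root $\alpha$ we have $|\langle\lambda,\alpha^\vee\rangle|\le1$. Otherwise one of $\lambda\pm2\alpha$ would be a weight. That is impossible, since by (i) some small $\mu$ has $\langle\alpha,\mu\rangle\ne0$.

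Let $\lambda,\lambda'$ be the two highest weights. They agree on $Z$, so they differ by a sum of roots. Replace $\lambda$ by a Weyl conjugate such that $\lambda-\lambda'=\alpha_1+\dots+\alpha_s$ with $s$ minimal. Minimality gives $\langle\alpha_j,\alpha_1^\vee\rangle\ge0$ for all $j$.

If $s>0$, then $\langle\lambda-\lambda',\alpha_1^\vee\rangle\ge2$, so $\langle\lambda,\alpha_1^\vee\rangle=1$. The conjugate $\lambda-\alpha_1$ then contradicts minimality. So the highest weights are conjugate, hence equal. ∎

**Proof of Theorem 3.** Apply the lemmas to $A\times B$. The group $Z$ acts faithfully on $V_A$ through the centre of $\operatorname{End}(A)\otimes\overline{\mathbb Q}_\ell$. With (2), this shows that $Z$ is exactly the group of scalars of $V_A\oplus V_B$. By Lemma 2.2(iii), all irreducible constituents are isomorphic. By (1), every simple factor of $B$ is isogenous to $A$. ∎

Now let $A=A_1\times\dots\times A_N$ be the product of a family, and let $\Omega_i$ be the set of weights of $V_i=V_{A_i}$. Each $V_i$ is faithful, and each $\Omega_i$ generates $X$. By (1) and Lemma 2.2(iii), **different $V_i$ have no central character in common**. In particular the $\Omega_i$ are disjoint. The Weil pairings give a character $\nu$ of $G$ such that each $\Omega_i$ is stable under $\lambda\mapsto\nu-\lambda$.

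**Proof of Theorem 1(a).** Let $X$ have rank $r+1$. We have $r\ge1$, since otherwise $\operatorname{End}(A)$ would have rank $4(\dim A)^2$, which is impossible in characteristic zero.

The image of $\Omega_i$ in $X_{\mathbb Q}/\mathbb Q\nu$ spans this $r$-dimensional space and is stable under negation. Hence $2r\le|\Omega_i|\le2\dim A_i$, and so $r\le g$. Lemma 2.2(ii) gives $2rN\le2^r$. Since $2^{r-1}/r$ is nondecreasing on the positive integers, $N\le2^{g-1}/g$. ∎

**Proof of the upper bound in Theorem 2.** Let $F$ be the centre of $\operatorname{End}^0(A_1)$. Then $Z$ embeds in $(F\otimes\overline{\mathbb Q}_\ell)^\times=\mathbb G_m^e$. The Rosati involution is trivial on $F$, so $z^2=\nu(z)$ for $z\in Z$. Therefore $Z\cong\mathbb G_m\times\{\pm1\}^{s-1}$ with $1\le s\le e$.

Exactly $2^{s-1}$ characters of $Z$ restrict to the identity on the scalars. A faithful representation of $Z$ involves at least $s$ distinct characters. Thus $N\le2^{s-1}/s\le2^{e-1}/e$. ∎

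**Proof of Theorem 1(c).** Since $g$ is an odd prime, Albert's classification shows that each $\operatorname{End}^0(A_i)$ is a totally real field, an imaginary quadratic field, or a CM field of degree $2g$.

*Case 1: some member has CM.* Then $G=T$, all members have CM, and $X$ is the character group of the Mumford–Tate torus of $A$ [Po]. So $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on $X$, fixing $\nu$. Each $\Omega_i$ is an orbit of size $2g$, on which complex conjugation $\iota$ acts by $\lambda\mapsto\nu-\lambda$.

The Galois image in $\operatorname{Aut}(X)$ contains an element $\sigma$ of order $g$. It acts nontrivially on each generating set $\Omega_i$, so it permutes the $g$ conjugate pairs cyclically. Hence $\langle\sigma,\iota\rangle$ is transitive on each $\Omega_i$.

The image of $X$ in $X_{\mathbb Q}/X_{\mathbb Q}^\sigma$ is therefore a nonzero torsion-free $\mathbb Z[\zeta_g]$-module, generated by the image of any one weight. Identify it with $\mathbb Z[\zeta_g]$. Then all weights map to units.

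By Kummer's lemma, each unit is a power of $\zeta_g$ times a real unit. So each $\Omega_i$ has at least two elements in the preimage of the maximal real subfield of $\mathbb Q(\zeta_g)$. This preimage has dimension at most $g+1-(g-1)/2$. Lemma 2.2(ii) gives $2N\le2^{(g+1)/2}$.

*Case 2: no member has CM, and some $\operatorname{End}^0(A_i)$ is imaginary quadratic.* Then $V_i=W\oplus(W^\vee\otimes\nu)$ with $\dim W=g$, and $Z\subseteq\mathbb G_m^2$. A non-scalar small cocharacter has weight $1$ with multiplicities $a$ and $g-a\ne a$ on the two summands. So the two determinant characters are independent, and $Z=\mathbb G_m^2$.

A totally real centre would force $\dim Z=1$, so every member has imaginary quadratic endomorphism algebra. The central characters of a member are then $(b,1-b)$ and $(1-b,b)$ for some $b$. They generate $\mathbb Z^2$, so $b\in\{0,1\}$. Hence $N=1$.

*Case 3: all endomorphism algebras are totally real.* Then $N=1$ by [Lo, Theorem 1.3(2)], because $g$ is odd. ∎

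## 3. CM families from left ideals

We identify a subset $S$ of a finite group $\Gamma$ with the sum of its elements in $\mathbb Z[\Gamma]$. For a subgroup $H$ we write this sum as $\widehat H$. Call $S$ *aperiodic* if $\gamma S\ne S$ for all $\gamma\ne1$. The next proposition extends the mechanism of [Lo, §5] to non-abelian groups.

**Proposition 3.1.** *Let $\Gamma=C\rtimes H$ have order $g$, with $C$ cyclic and $H$ abelian. Let $\mathcal S$ be a collection of aperiodic subsets of size less than $g/2$, all generating the same left ideal of $\mathbb Z[\Gamma]$. Then for infinitely many CM fields $E$ of degree $2g$ there is a family of at least $|\mathcal S|/g$ abelian varieties with CM by $E$.*

*Proof.* We first find a totally real field with Galois group $\Gamma$. Choose a totally real abelian field $F_0$ with group $H$, and an odd prime $l\equiv1\pmod{|C|}$ that splits completely in $F_0$.

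By the Grunwald–Wang theorem, $F_0$ has a cyclic extension of degree $|C|$ that is totally ramified at one place above $l$, and split at the other places above $l$ and at infinity. No place above $2$ is prescribed, so there is no obstruction. The conjugates of this extension are linearly disjoint over $F_0$, by ramification. Its Galois closure is therefore totally real with group $C\wr H$, which surjects onto $\Gamma$.

Compose the resulting field with any imaginary quadratic field. This gives a CM field $E\subset\mathbb C$ with Galois group $\Gamma\times\langle\iota\rangle$. Put
$$\Psi_S=S+\iota(\widehat\Gamma-S).$$
Let $A_S/\overline{\mathbb Q}$ have multiplication by $\mathcal O_E$ and CM type $\{\psi^{-1}:\psi\in\Psi_S\}$.

Since $|S|,|S'|<g/2$, an equality $\delta\Psi_S=\Psi_{S'}$ forces $\delta\in\Gamma$ and $\delta S=S'$. So the CM types are primitive and the $A_S$ are simple. Moreover $A_S$ and $A_{S'}$ are isogenous only if $S'$ is a left translate of $S$. There are thus at least $|\mathcal S|/g$ isogeny classes.

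Let $K\supset E$ be a number field over which all the $A_S$ and their endomorphisms are defined. Each $A_S[d]$ is free of rank one over $\mathcal O_E/d$, and the Galois action is abelian. By the main theorem of complex multiplication [ST, §7], there is an open subgroup $U\subset\widehat{\mathcal O}_K^\times$ such that, for all $S$ and $d$, the Artin symbol of $a\in U$ acts on $A_S[d]$ by
$$(\Psi_S\cdot N_{K/E}\,a)^{-1}\in(\mathcal O_E/d)^\times .$$
Here the dot denotes the left action of the group ring. Replace $K$ by the finite extension cut out by the image of $U$.

Let $S,S'\in\mathcal S$, and write $S'=bS$ with $b\in\mathbb Z[\Gamma]$. Applying the augmentation to the common ideal gives $|S|=|S'|$. So $b$ has augmentation $1$, and $\Psi_{S'}=b\Psi_S$. Any Galois element fixing $A_S[d]$ therefore fixes $A_{S'}[d]$. By symmetry the division fields agree. ∎

**Proof of Theorem 1(d).** *Odd $g$.* Let $\Gamma=\langle x\rangle$ be cyclic. For $a$ prime to $g$ we have $\mathbb Z[\Gamma]/(1+x^a)=\mathbb F_2$, so $1+x^a$ generates the ideal $(2,x-1)$.

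Put $r=\lfloor\log_3\varphi(g)\rfloor$. Choose $a_1,\dots,a_r\in(\mathbb Z/g)^\times$ successively, with $a_i$ not a $\{0,\pm1\}$-combination of its predecessors. There are at least $3^{r-1}$ choices at each step.

The subset sums of the $a_i$ are distinct. So $S=\prod_i(1+x^{a_i})$ is a set of size $2^r$, which is less than $g/2$ for large $g$. It generates $(2,x-1)^r$, and it is aperiodic because it is invertible in $\mathbb Q[\Gamma]$.

Since $x^{a_i}\in S$, each $S$ arises from at most $2^{r^2}$ tuples. We obtain at least $(3^{r-1}/2^r)^r$ sets. As $r\gg\log g$, Proposition 3.1 gives $M(g)\ge g^{c\log g}$.

*Even $g$.* We may assume $g\ge6$. We use the classical bicyclic units. Let $\Gamma$ be dihedral of order $g$, and let $s$ be a reflection. Let $\gamma_1,\dots,\gamma_t$ represent the double cosets $\langle s\rangle\gamma\langle s\rangle$ of size $4$. These cover the complement of the centraliser of $s$, so $t\ge g/4-1$.

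Let $S_0$ be the union of the sets $\{\gamma_i,\gamma_is\}$, together with the central involution if $4\mid g$. Then
$$(1+s)S_0=\widehat\Gamma-(1+s).$$
For $I\subseteq\{1,\dots,t\}$ put $n_I=(1-s)\big(\sum_{i\in I}\gamma_i\big)(1+s)$. Since $n_I^2=0$, the element $1+n_I$ is a unit. The elements
$$S_I=(1+n_I)S_0=S_0-n_I$$
are $2^t$ distinct subsets of size $g/2-1$, all generating the same left ideal.

The stabiliser of $S_I$ has order dividing $\gcd(g,g/2-1)$. So it is trivial unless $g/2$ is odd, in which case it may be generated by a reflection $s'$. If $s'$ fixes both $S_I$ and $S_{I'}$, then $f=S_I-S_{I'}$ satisfies $ss'f=-f$. Since $ss'$ has odd order, $f=0$. Thus at most $g/2$ of the sets fail to be aperiodic, and Proposition 3.1 applies to the rest. ∎

## 4. The sharp exponent

We shall produce nearly $2^g$ subsets of a group of order $g$ that generate very few left ideals between them. Two lemmas are needed.

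**Lemma 4.1.** *The module $\mathbb Z[x]^n$ has at most $N^{5n}$ submodules of index $N$.*

*Proof.* Order the monomial basis as $b_0,b_1,\dots$ with $xb_i=b_{i+n}$. Let $B_i$ be the $\mathbb Z$-span of $b_0,\dots,b_{i-1}$. For a submodule $\Lambda$ of index $N$, choose $a_ib_i+t_i\in\Lambda$ with $t_i\in B_i$ and $a_i>0$ minimal. Then $\prod a_i=N$ and $a_{i+n}\mid a_i$.

The sequence $(a_i)$ consists of $n$ divisor chains. There are at most $N'$ chains with product $N'$, since an integer $v$ has at most $2^v$ partitions. So there are at most $N^{2n}$ sequences.

Given the sequence, $\Lambda$ is determined successively by the classes of $t_i$ in $Q_i=B_i/(\Lambda\cap B_i)$. For $i<n$ there are at most $N$ choices. For $i\ge n$, put $d_i=a_{i-n}/a_i$. Then $d_it_i=xt_{i-n}$ in $Q_i$. Since $Q_i$ has $i$ generators, this leaves at most $d_i^{\,i}$ choices. Finally,
$$\prod_{i\ge n}d_i^{\,i}=\prod_{i<n}a_i^{\,i+n}\prod_{i\ge n}a_i^{\,n}\le N^{2n}.$$
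The total is at most $N^{2n}N^nN^{2n}$. ∎

The next lemma is a version of Ekedahl's sieve [Ek] that is uniform in rings of growing rank. It uses sets with unit differences, as in Lenstra [Le]. Let $\tau(m)$ be the number of divisors of $m$.

**Lemma 4.2.** *Let $J\subset\mathbb Z[X_1,\dots,X_n]$ be an ideal. Suppose that the coefficients of its elements generate $\mathbb Z$, and that its zero set in $\mathbb C^n$ has codimension at least $2$. Then there is $c=c(J)$ with the following property.*

*Let $m\ge2$, let $R$ be a nonzero torsion-free quotient of $\mathbb Z[x]/(x^m-1)$, and let $L\ge c\,\tau(m)$. Let $Z_1,\dots,Z_n\subset R$ be sets of size $L$ such that*

- *distinct elements of each $Z_i$ differ by a unit, and*
- *every ring homomorphism $R\to\mathbb C$ maps each $Z_i$ into the disc $|z|\le2m$.*

*Then for some $z\in\prod Z_i$, the ideal $J(z)\subset R$ generated by the values of $J$ at $z$ satisfies*
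$$\log|R/J(z)|\le c\,\frac{m\log m}{L}.$$

*Proof.* Implied constants depend only on $J$. The normalisation $\widetilde R$ of $R$ is a product of at most $\tau(m)$ cyclotomic rings of integers. It has rank at most $m$, and $m\widetilde R\subset R$.

Choose $z$ uniformly at random. Each $Z_i$ injects into every field over $R$. So a nonzero polynomial of degree $D$ over such a field vanishes at $z$ with probability at most $D/L$, by the Schwartz–Zippel bound.

*Elimination.* Fix finitely many generators of $J$, of degree at most $D$. View them as polynomials in $X_{i+1},\dots,X_n$, and let $J_i\subset\mathbb Z[X_1,\dots,X_i]$ be generated by their coefficients. Then $J_0=\mathbb Z$ and $J_n=J$.

For $i\ge1$ we have $V(J_i)\times\mathbb C^{n-i}\subset V(J)$, so $V(J_i)$ does not dominate $\mathbb C^{i-1}$. Hence $J_i$ contains a nonzero $f_i\in\mathbb Z[X_1,\dots,X_{i-1}]$.

Let $\mathcal E_i$ be the event that $f_i(z)$ is not a zero divisor in $\widetilde R$, and put $\mathcal E=\bigcap\mathcal E_i$. For $c$ large, $\mathbb P(\mathcal E)\ge1/2$. On $\mathcal E_i$, taking norms gives
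$$\log|\widetilde R/f_i(z)\widetilde R|\ll m\log m. \tag{4.1}$$

*The estimate in $\widetilde R$.* For a maximal ideal $\mathfrak p$ of $\widetilde R$, put $v_i=v_{\mathfrak p}(J_i(z)\widetilde R)$. Fix $z_1,\dots,z_{i-1}$ such that $\mathcal E_i$ holds. Then
$$v_{i-1}\le v_i\le v_{\mathfrak p}(f_i(z))<\infty .$$
For one of the chosen generators $h$ of $J_i$, the coefficients of $h(z_1,\dots,z_{i-1},X_i)$ have minimal valuation exactly $v_{i-1}$. Divide by that power of a uniformiser and reduce modulo $\mathfrak p$. This shows that $v_i=v_{i-1}$ for all but at most $D$ values of $z_i$.

The conditional expectation of $v_i-v_{i-1}$ is therefore at most $(D/L)\,v_{\mathfrak p}(f_i(z))$. Multiply by $\log|\widetilde R/\mathfrak p|$, sum over $\mathfrak p$ and $i$, and use (4.1):
$$\mathbb E\big[1_{\mathcal E}\log|\widetilde R/J(z)\widetilde R|\big]\ll\frac{m\log m}L. \tag{4.2}$$

*Descent to $R$.* We have $mJ(z)\widetilde R\subset J(z)$. Localising at the maximal ideals $\mathfrak m$ of $R$ gives, on $\mathcal E$,
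$$\log|R/J(z)|\le\log|\widetilde R/J(z)\widetilde R|+\sum_{\mathfrak m\supset J(z)}\log|(\widetilde R/m\widetilde R)_{\mathfrak m}| .$$
For each $\mathfrak m$, some generator of $J$ is a nonzero polynomial over $R/\mathfrak m$. So $\mathbb P(J(z)\subset\mathfrak m)\le D/L$, and the last sum has expectation at most $(D/L)\,m\log m$. Together with (4.2) and $\mathbb P(\mathcal E)\ge1/2$, this proves the lemma. ∎

**Proposition 4.3.** *Fix primes $k\ge31$ and $p\equiv1\pmod k$. Let $g=pkm\to\infty$, where $\tau(m)\le(\log m)^2$ and $m$ has a prime factor $q\ge(\log m)^4$. Then*
$$\log_2M(g)\ge\Big(1-\frac{3\log_2(k+1)}k-o(1)\Big)g .$$

*Proof.* Let $\Gamma_0=P\rtimes H$ be the non-abelian group with $P=\langle\pi\rangle$ of order $p$ and $H=\langle h\rangle$ of order $k$. Let $C$ be cyclic of order $m$, with subgroup $Q=\langle\zeta\rangle$ of order $q$. Put $\Gamma=\Gamma_0\times C=P\rtimes(H\times C)$, and
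$$\mathcal O=\mathbb Z[\Gamma_0]/(\widehat P),\qquad R=\mathbb Z[C]/(\widehat Q),\qquad \mathcal B=\mathcal O\otimes R=\mathbb Z[\Gamma]/(\widehat P,\widehat Q).$$
A bar denotes the image in these quotients.

**Step 1: a module whose non-generators have codimension two.** The left ideal $Y_0=\mathcal O(h-1)$ has the $\mathbb Z$-basis
$$\pi^a(h^b-1),\qquad 0\le a\le p-2,\quad1\le b\le k-1 .$$
Call these elements $y_1,\dots,y_n$, where $n=(p-1)(k-1)$. Consider the matrix whose columns are the coordinates of $\gamma\sum_iX_iy_i$ for $\gamma\in\Gamma_0$. Let $J$ be the ideal of its $n\times n$ minors.

At the generator $h-1$ of $Y_0$, these minors generate $\mathbb Z$. So their coefficients generate $\mathbb Z$.

The irreducible representations of $\Gamma_0$ that are nontrivial on $P$ have dimension $k$, and restrict to the regular representation of $H$. So $\mathcal O\otimes\mathbb C$ is a product of copies of $\operatorname{Mat}_k(\mathbb C)$, and $h-1$ has rank $k-1$ in each. Thus $Y_0\otimes\mathbb C$ is a product of spaces of $k\times(k-1)$ matrices.

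The zero set of $J$ consists of the non-generators, that is, the tuples in which some matrix has rank less than $k-1$. It has codimension $2$. Hence $J$ satisfies the hypotheses of Lemma 4.2, and it does not depend on $m$.

Put $Y=Y_0\otimes R=R^n$. For $z\in Y$, Cramer's rule gives $J(z)Y\subset\mathcal Bz$. Therefore
$$[Y:\mathcal Bz]\le|R/J(z)|^n. \tag{4.3}$$

**Step 2: many sets nearly generate $Y$.** Let $\mathcal A$ be the collection of subsets of $\Gamma_0$ meeting each coset $\pi^aH$ in exactly $(k-1)/2$ elements. Then $|\mathcal A|\ge(2^k/(k+1))^p$.

The difference of two members of $\mathcal A$ maps into $Y_0$, with coordinates of absolute value at most $2$. For each $i$ we can choose $T_i,T_i'\in\mathcal A$ with $\overline{T_i'}-\overline{T_i}=y_i$, by exchanging $\pi^a$ for $\pi^ah^b$.

Consider the sets $S=\sum_{t\in C}S_t\,t\subset\Gamma$ with all $S_t\in\mathcal A$. They have size less than $g/2$. Since $\widehat C=0$ in $R$,
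$$\overline S=\sum_{t\in C}(\overline{S_t}-\overline{T_1})\otimes t\in Y .$$
All complex images of the coordinates of $\overline S$ have absolute value at most $2m$.

Put $L=\lceil(\log m)^3\rceil$. For large $m$ we have $nL\le q$ and $L\ge c(J)\tau(m)$. Reserve the $nL$ distinct positions
$$t_{i,s}=\zeta^{(i-1)L+s},\qquad1\le i\le n,\quad0\le s<L .$$
Choose $S_t\in\mathcal A$ arbitrarily at every other position. Given $j_1,\dots,j_n\in\{0,\dots,L-1\}$, fill position $t_{i,s}$ with $T_i'$ if $s<j_i$, and with $T_i$ otherwise. The $i$-th coordinate of $\overline S$ is then
$$z_i^0+\zeta^{(i-1)L}(1+\zeta+\dots+\zeta^{j_i-1}),$$
where $z_i^0$ is independent of $j_1,\dots,j_n$.

As $j_i$ varies, these $L$ values differ by cyclotomic units of $\mathbb Z[\zeta_q]\subset R$. By Lemma 4.2 and (4.3), some choice of the $j_i$ gives
$$\log[Y:\mathcal B\overline S]\ll m/(\log m)^2, \tag{4.4}$$
with a constant depending only on $k$ and $p$. So the number of sets satisfying (4.4) is at least
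$$|\mathcal A|^{m-nL}\ge2^{g-o(g)}(k+1)^{-g/k}. \tag{4.5}$$

**Step 3: these sets generate few left ideals.** Put $\theta=(\pi-1)(\zeta-1)$. To each set $S$ satisfying (4.4), attach three pieces of data.

1. The module $\Lambda=\mathcal B\overline S$. Since $Y$ is a quotient of $\mathbb Z[x]^n$, Lemma 4.1 leaves $2^{o(g)}$ possibilities.
2. The class of $\overline S$ in $\Lambda/\theta\Lambda$. The ring $\mathcal B$ is free of rank $g/(pq)$ over $\mathbb Z[\zeta_p]\otimes\mathbb Z[\zeta_q]$, in which $\theta$ has norm $p^{q-1}q^{p-1}$. So there are at most $|\mathcal B/\theta\mathcal B|\le p^{g/p}q^{g/q}$ possibilities.
3. The elements $\widehat PS$ and $\widehat QS$. They record how many points of $S$ lie in each coset of $P$ and of $Q$. There are at most $(p+1)^{g/p}(q+1)^{g/q}$ possibilities.

Suppose $S$ and $S'$ have the same data. Then for some $b\in\mathbb Z[\Gamma]$, the element $f=S'-S-\theta bS$ lies in the ideal $(\widehat P,\widehat Q)$. It is also killed by the central elements $\widehat P$ and $\widehat Q$. Hence
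$$pq\,f=(p-\widehat P)(q-\widehat Q)f=0 .$$
So $S'=(1+\theta b)S$. By symmetry, $S$ and $S'$ generate the same left ideal.

Since $q\to\infty$, at most $(p+1)^{2g/p}2^{o(g)}$ left ideals occur. By (4.5) and $p>k$, one of them is generated by each of at least
$$2^{g-o(g)}(k+1)^{-3g/k}$$
sets. At most $g2^{g/2}$ subsets of $\Gamma$ fail to be aperiodic. This is negligible, because $3\log_2(k+1)/k<1/2$ for $k\ge31$. Proposition 3.1 completes the proof. ∎

**Proof of Theorem 1(b).** Choose $k_0\ge31$ such that $3\log_2(k+1)/k<\varepsilon$ for $k\ge k_0$. Let $\mathcal X$ be the set of $g$ for which Proposition 3.1 yields no family of size at least $2^{(1-\varepsilon)g}$.

The two conditions on $m$ in Proposition 4.3 hold on a set of density one. The first follows from $\sum_{m\le x}\tau(m)\sim x\log x$. The second holds because only $o(x)$ integers up to $x$ are $(\log x)^4$-smooth.

So $\mathcal X\cap pk\mathbb Z$ has density zero for all primes $k\ge k_0$ and $p\equiv1\pmod k$. Since $\prod_{p\equiv1\,(k)}(1-1/p)=0$, each $\mathcal X\cap k\mathbb Z$ has density zero. Since the product of $1-1/k$ over primes $k\ge k_0$ is also $0$, the set $\mathcal X$ has density zero. ∎

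## 5. Families with totally real centre

It remains to prove the lower bounds in Theorem 2. We use tensor products of conjugate quaternion algebras, following Mumford [Mu] and Addington [Ad].

### The representations

Let $F\subset\mathbb R$ be a totally real cyclic field of degree $e\ge2$, with Galois group $\Delta$. Let $D/F$ be a quaternion algebra that is split at the given real place and ramified at the other real places. If $e$ is odd, take $D$ unramified at all finite places. If $e$ is even, take $D$ ramified at exactly one finite place, lying above a completely split rational prime.

Fix a maximal order $\mathcal O_D$. Form the tensor products, over $F$ and $\mathcal O_F$ respectively,
$$C=\bigotimes_{\sigma\in\Delta}(D\otimes_{F,\sigma}F),\qquad\mathcal C=\bigotimes_{\sigma\in\Delta}(\mathcal O_D\otimes_{\mathcal O_F,\sigma}\mathcal O_F).$$
At each finite place at most one factor is ramified, so $\mathcal C$ is a maximal order.

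Local invariants show that $C\cong\operatorname{Mat}_{2^e}(F)$ for odd $e$. For even $e$, it is a matrix algebra over a totally definite quaternion algebra. Let $W$ be a simple $C$-module, viewed as a $\mathbb Q$-vector space, and let $\mathcal L\subset W$ be a $\mathcal C$-stable lattice.

Put $H=\operatorname{Res}_{F/\mathbb Q}\mathrm{SL}_1(D)$ and $\widetilde G=\mathbb G_m\times H\times H$. For $S\subseteq\Delta$, define $\rho_S(t,u,u')\in C^\times$ to be $t$ times the tensor whose $\sigma$-factor is $u'\otimes1$ if $\sigma\in S$, and $u\otimes1$ otherwise. Write $W_S$ for $W$ with this action of $\widetilde G$.

Over an algebraically closed field $\Omega\supset F$, the simple factors of $C\otimes_{\mathbb Q}\Omega$ are indexed by $\delta\in\Delta$. After reordering the tensor factors, the $\delta$-component of $\rho_S$ is $r_{\delta S}$, where
$$r_T(t,u,u')=t\bigotimes_{\sigma\notin T}u_\sigma\otimes\bigotimes_{\sigma\in T}u'_\sigma .$$
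Here $u_\sigma,u_\sigma'$ are the components in $D\otimes_{F,\sigma}\Omega\cong\operatorname{Mat}_2(\Omega)$. The representations $r_T$ are irreducible and pairwise non-isomorphic.

Identify subsets of $\Delta$ with elements of $\mathbb F_2[\Delta]$. Let $\mathcal S$ be a set of representatives for $\mathbb F_2[\Delta]^\times/\Delta$, so that $|\mathcal S|=u(e)/e$. Each $S\in\mathcal S$ has odd size, and its translates form a basis of $\mathbb F_2[\Delta]$. In particular the translates are distinct, so the image of $\rho_S$ spans $C\otimes\Omega$. Consequently, for distinct $S,S'\in\mathcal S$,
$$\operatorname{End}_{\widetilde G}(W_S)=\operatorname{End}_C(W),\qquad\operatorname{Hom}_{\widetilde G}(W_S,W_{S'})=0. \tag{5.1}$$
Let $G$ be the image of $\widetilde G$ in $\mathrm{GL}\big(\bigoplus_{S\in\mathcal S}W_S\big)$.

### The abelian varieties

We have $H(\mathbb R)=\mathrm{SL}_2(\mathbb R)\times\mathrm{SU}(2)^{e-1}$. Let $\mathfrak H$ be a conjugacy class of elements of square $-1$ in $\mathrm{SL}_2(\mathbb R)$, and take $(j,j')\in\mathfrak H^2$.

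Each $W_S\otimes_{F,\delta}\mathbb R$ has the form $\mathbb R^2\otimes U_\delta$. Exactly one of the two copies of $\mathrm{SL}_2(\mathbb R)$ acts on $\mathbb R^2$, and the compact factors act on $U_\delta$. So $(1,j,j')$ defines a complex structure on $W_S\otimes\mathbb R$.

On each component, tensor the suitably signed determinant form on $\mathbb R^2$ with an invariant inner product on $U_\delta$. This gives an $(H\times H)$-invariant real Riemann form. The space of invariant alternating forms is defined over $\mathbb Q$, and positivity is an open condition. So there is a rational polarisation.

For very general $(j,j')$, the Mumford–Tate group of $\bigoplus W_S$ is $G$. Indeed, each of the countably many $\mathbb Q$-subgroups of $G$ contains the Mumford–Tate group either on a nowhere dense analytic subset of $\mathfrak H^2$ or everywhere. In the second case its Lie algebra contains the scalars and all pairs $(j,j')$. It then contains both copies of $\mathfrak{sl}_2(\mathbb R)$ and all their Galois conjugates, so the subgroup is $G$.

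By a theorem of Serre and Noot, the Mumford–Tate group of a complex abelian variety, with its representation on $H_1$, also arises from an abelian variety over $\overline{\mathbb Q}$ ([No, Theorem 1.7]; see [Lo, §2.5]). Taking isogeny factors, we obtain abelian varieties $A_S/\overline{\mathbb Q}$ with $H_1(A_S,\mathbb Z)=\mathcal L\subset W_S$, whose product has Mumford–Tate group $G$.

By (5.1), the $A_S$ are simple and pairwise non-isogenous, and $\operatorname{End}^0(A_S)$ has centre $F$. For odd $e$ we have $\operatorname{End}^0(A_S)=F$ and $\dim A_S=e2^{e-1}$. By Deligne's theorem [De], there is a number field $K$ over which Galois acts on the $\ell$-adic Tate module of $\prod A_S$ through $G(\mathbb Q_\ell)$, for every $\ell$.

### Equality of the division fields

It suffices to treat a prime power $d=\ell^a>1$. Fix an embedding $F\subset\overline{\mathbb Q}_\ell$. Take a Galois element, and lift its image to $y=(t,u,u')\in\widetilde G(\overline{\mathbb Q}_\ell)$.

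By maximality, $\mathcal C\otimes\mathbb Z_\ell$ is the full ring of elements of $C\otimes\mathbb Q_\ell$ preserving $\mathcal L\otimes\mathbb Z_\ell$. So the Galois element fixes $A_S[d]$ exactly when $\rho_S(y)\in1+d(\mathcal C\otimes\mathbb Z_\ell)$.

Put $\mathcal M_\sigma=\mathcal O_D\otimes_{\mathcal O_F,\sigma}\overline{\mathbb Z}_\ell$. Checking coordinates in local bases of $\mathcal C$, the condition says that
$$r_T(y)\in1+d\bigotimes_\sigma\mathcal M_\sigma \tag{5.2}$$
for every translate $T$ of $S$. We claim that (5.2) then holds for **every** $T$ of odd size. This shows that the condition is independent of $S\in\mathcal S$.

Let $U$ be the group $1+d\,\overline{\mathbb Z}_\ell$. Choose linear forms $\phi_\sigma:\mathcal M_\sigma\to\overline{\mathbb Z}_\ell$ with $\phi_\sigma(1)=1$, and extend them $\overline{\mathbb Q}_\ell$-linearly. Set
$$c_\sigma=\phi_\sigma(u_\sigma),\qquad c'_\sigma=\phi_\sigma(u'_\sigma),\qquad\psi(T)=t\prod_{\sigma\notin T}c_\sigma\prod_{\sigma\in T}c'_\sigma .$$
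Applying $\bigotimes\phi_\sigma$ to (5.2) gives $\psi(T)\in U$ for each translate $T$ of $S$.

Every $\sigma$ lies in some translate of $S$ and outside another. Applying the linear forms to all tensor factors but one therefore gives
$$u_\sigma\in c_\sigma(1+d\mathcal M_\sigma),\qquad u'_\sigma\in c'_\sigma(1+d\mathcal M_\sigma)\qquad\text{for all }\sigma. \tag{5.3}$$
Taking reduced norms yields $c_\sigma^2,(c'_\sigma)^2\in U$. Hence, with addition in $\mathbb F_2[\Delta]$,
$$\psi(T_1+T_2+T_3)\equiv\psi(T_1)\,\psi(T_2)\,\psi(T_3)^{-1}\pmod U .$$
Every set $T$ of odd size is a sum of an odd number of translates of $S$. So $\psi(T)\in U$, and (5.3) gives (5.2) for $T$. This proves the claim.

The $A_S$ thus form a family, and $M_{\rm re}(e)\ge u(e)/e$.

### Counting the units

We have $u(e)=2^e\prod_f(1-2^{-\deg f})$, where $f$ runs over the distinct irreducible factors of $x^e-1$ over $\mathbb F_2$. If $e$ is a power of $2$, this equals $2^{e-1}$.

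In general, the factors of degree greater than $\log_2e$ number at most $e$, and together contribute at least $1/4$. There are at most $2^j/j$ factors of degree $j$, so the remaining ones contribute
$$\gg\exp\Big(-\sum_{j\le\log_2e}1/j\Big)\gg1/\log e .$$

Finally, for $e\ge4$ there is a unit that is not a power of $x$. If $e$ is even, take $1+x+\dots+x^{e-2}$. If $e$ is odd, take $1+x+\dots+x^{e-3}$. Each is a unit because its number of terms is prime to $2e$. So $M_{\rm re}(e)\ge2$ for $e\ge4$, while the upper bound is less than $2$ for $e\le3$. This completes the proof of Theorem 2. ∎

## References

- [Ad] S. Addington, *Equivariant holomorphic maps of symmetric domains*, Duke Math. J. 55 (1987).
- [ADW] J. Achter, L. Duan, X. Wang, *On the essential torsion finiteness of abelian varieties over torsion fields*, arXiv:2305.19134.
- [Bo] F. Bogomolov, *Sur l'algébricité des représentations ℓ-adiques*, C. R. Acad. Sci. Paris 290 (1980).
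- [De] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900 (1982).
- [Ek] T. Ekedahl, *An infinite version of the Chinese remainder theorem*, Comment. Math. Univ. St. Pauli 40 (1991).
- [Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).
- [K1] E. Kowalski, *Some local-global applications of Kummer theory*, Manuscripta Math. 111 (2003).
- [K2] E. Kowalski, *Weil numbers generated by other Weil numbers and torsion fields of abelian varieties*, arXiv:math/0504042.
- [Le] H. W. Lenstra, *Euclidean number fields of large degree*, Invent. Math. 38 (1977).
- [Lo] D. Lombardo, *Non-isogenous abelian varieties sharing the same division fields*, arXiv:2108.04270.
- [LP] M. Larsen, R. Pink, *A connectedness criterion for ℓ-adic Galois representations*, Israel J. Math. 97 (1997).
- [Mu] D. Mumford, *A note of Shimura's paper "Discontinuous groups and abelian varieties"*, Math. Ann. 181 (1969).
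- [No] R. Noot, *Abelian varieties—Galois representation and properties of ordinary reduction*, Compositio Math. 97 (1995).
- [Or] M. Orr, *Lower bounds for ranks of Mumford–Tate groups*, Bull. Soc. Math. France 143 (2015).
- [Pi] R. Pink, *ℓ-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture*, J. reine angew. Math. 495 (1998).
- [Po] H. Pohlmann, *Algebraic cycles on abelian varieties of complex multiplication type*, Ann. of Math. 88 (1968).
- [Ri] K. Ribet, *Division fields of abelian varieties with complex multiplication*, Mém. Soc. Math. France 2 (1980).
- [Sc] A. Schinzel, *On power residues and exponential congruences*, Acta Arith. 27 (1975).
- [ST] J.-P. Serre, J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968).
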